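# The inverse semivalue problem is complete for P^#P

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diakonikolas and Pavlou showed that finding a weighted voting game with a prescribed quota and prescribed semivalues is not in the polynomial hierarchy unless the hierarchy collapses. We determine the complexity of this problem exactly, for every fixed rational quota in $(0,1)$ and for a larger class of semivalues. Deciding whether a game exists is $\mathsf P^{\#\mathsf P}$-complete under many-one reductions. Finding one is $\mathsf{FP}^{\#\mathsf P}$-complete under one-query reductions, even if a game is promised to exist. The same classification holds for the inverse Banzhaf problem with a free quota and for the exact Chow parameters problem. The latter answers a question of De, Diakonikolas, Feldman and Servedio. The lower bounds also hold for the Shapley value and the normalized Banzhaf index with a free quota.

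## 1. Introduction

### 1.1 The problems

Let $N=\{1,\dots,n\}$, and write $w(S)=\sum_{i\in S}w_i$. For $w\ge0$ with $w(N)=1$ and a quota $0<\rho\le1$, the *weighted voting game* $[w;\rho]$ is the function $S\mapsto\mathbf 1[w(S)\ge\rho]$.

A *semivalue* $p$ specifies, for each $n$, rationals $p_0,\dots,p_{n-1}\ge0$ with $\sum_s\binom{n-1}{s}p_s=1$. We assume throughout that they are computable in time $\mathrm{poly}(n)$. For $F:2^N\to\mathbb R$ put
$$\varphi_i(F)=\sum_{S\not\ni i}p_{|S|}\big(F(S\cup\{i\})-F(S)\big).$$
The Banzhaf value has $p_s=2^{1-n}$. The Shapley value has $p_s=s!(n-1-s)!/n!$. Both are *symmetric*, meaning $p_s=p_{n-1-s}$. The *normalized Banzhaf index* is the Banzhaf vector divided by the sum of its entries.

The problem $\mathrm{Inv}(p,\rho)$ is: given $c\in\mathbb Q^n$, find $w$ with $\varphi([w;\rho])=c$, or report that there is none. This is the problem of [DP19], whose threshold is $2\rho-1$ and whose semivalues are twice ours. In $\mathrm{Inv}(p)$ the solver also chooses the quota.

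The *Chow vector* of $F$ is $\chi(F)=\sum_S F(S)(1,\mathbf 1_S)\in\mathbb R^{n+1}$. It is affinely equivalent to the vector of Fourier coefficients of degree at most one. The *exact Chow parameters problem* asks for a linear threshold function with a given Chow vector. Its weights may have either sign.

The *decision version* of each problem asks only whether a solution exists.

### 1.2 Previous results

A semivalue is *reasonable* if $p_t>0$ for some $t$ with $\min(t,n-t)=\Omega(n)$. To my knowledge, the best previous lower bound is the following.

> **Theorem (Diakonikolas and Pavlou [DP19]).** For a reasonable semivalue, the inverse problem with a prescribed quota is not in the polynomial hierarchy, unless the hierarchy collapses.

Their argument guesses vertices of a polytope nondeterministically. It therefore gives no polynomial-time reduction from $\#\mathsf P$, or even from $\mathsf{NP}$. It prescribes the quota $1/2$, and it uses the weights that the solver returns.

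Gopalan, Nisan and Roughgarden [GNR15] proved that membership in the polytope
$$Z=\{\chi(F): F:2^N\to[0,1]\}$$
is $\#\mathsf P$-hard under Turing reductions. Threshold functions correspond only to the vertices of $Z$, so this does not settle the inverse problem. De, Diakonikolas, Feldman and Servedio [DDFS14, §3.2] solved the exact Chow parameters problem in time $2^{O(n)}$, and posed the characterization of its complexity as an open problem. Approximation schemes appear in [OS11, DDFS14, DDS17].

### 1.3 New results

Call a search problem **hard** if it has both of the following properties.

* **(H1)** Its decision version is $\mathsf P^{\#\mathsf P}$-hard under polynomial-time many-one reductions.
* **(H2)** For each $f\in\mathsf{FP}^{\#\mathsf P}$, an input $\omega$ can be mapped in polynomial time to a single *solvable* instance, such that $f(\omega)$ is computable in polynomial time from $\omega$ and any solution.

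Call it **complete** if it also has the following property.

* **(U)** A deterministic polynomial-time algorithm with a $\#\mathsf P$ oracle finds a solution or reports that none exists.

Set $p_{-1}=p_n=0$, and define
$$\mu_s=p_{s-1}+p_s,\qquad \kappa(n)=\max\{\min(s,n-s):\mu_s>0\}.$$
Call $p$ *wide* if $\kappa(n)\ge n^\varepsilon$ for some $\varepsilon>0$ and all large $n$. Every reasonable semivalue is wide.

**Theorem 1.**

(a) For every wide $p$ and every rational $\rho\in(0,1)$, the problem $\mathrm{Inv}(p,\rho)$ is complete.

(b) For every $p$, property (U) holds even when $\rho$ is part of the input. Without an oracle, the problem is solvable in time $(n+1)^{\kappa(n)}$ times a polynomial in the input length.

By (b), wideness is nearly necessary. If $\kappa(n)=n^{o(1)}$, then even $\mathsf{NP}$-hardness would put $\mathsf{NP}$ in time $2^{n^{o(1)}}$.

**Theorem 2.**

(a) $\mathrm{Inv}(p)$ is hard for every wide symmetric $p$, including the Shapley value. It is hard for every wide $p$ if the solver must choose the quota in $(1/2,1]$.

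(b) For the Banzhaf value, $\mathrm{Inv}(p)$ is complete.

(c) The inverse problem for the normalized Banzhaf index, with a free quota, is hard.

(d) The exact Chow parameters problem is complete.

Theorem 1 implies the theorem of [DP19], because $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$ [To91].

Each problem in Theorems 1(a) and 2 has a polynomial-time algorithm **if and only if** $\mathsf P=\mathsf P^{\#\mathsf P}$. For the "if" direction, solvable instances have solutions of polynomial size, and these can be checked with a $\#\mathsf P$ oracle.

### 1.4 Method

A reduction must write down the exact power vector of a game, although such vectors are $\#\mathsf P$-hard to compute. We build a game whose *weights* contain the answers to a sequence of adaptive counting queries. Each answer contributes an unknown term to the power vector. A gadget that performs the corresponding count contributes exactly the opposite term. The power vector can thus be computed without knowing any of the answers.

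Several tools are borrowed. Lemma 3 is Chow's argument [Ch61], in the form given in [DP19, Lemma 3]. Extracting a count by finite differences appears in [GNR15, DP19]. Two heavy auxiliary players are also used in [DP19].

## 2. An identity and the upper bounds

Collecting the coefficient of $F(S)$ gives
$$\varphi(F)=\sum_SF(S)\big(\mu_{|S|}\mathbf 1_S-p_{|S|}\mathbf 1_N\big).\tag{1}$$
Coalitions with $\mu_{|S|}=0$ contribute nothing to this sum.

Call $F:2^N\to[0,1]$ *compatible* with $(w,\rho)$ if $F(S)=1$ whenever $w(S)>\rho$, and $F(S)=0$ whenever $w(S)<\rho$.

**Lemma 3.** Let $F$ and $F'$ be compatible with $(w,\rho)$ and $(w',\rho)$ respectively, where $w(N)=w'(N)$. Then
$$(w-w')\cdot(\varphi(F)-\varphi(F'))=\sum_S\mu_{|S|}\,|F(S)-F'(S)|\,\big(|w(S)-\rho|+|w'(S)-\rho|\big).$$

*Proof.* By (1), the left side equals $\sum_S\mu_{|S|}(F(S)-F'(S))(w(S)-w'(S))$. If $F(S)>F'(S)$, then $w(S)\ge\rho\ge w'(S)$. The opposite case is symmetric. ∎

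We use two results of Grötschel, Lovász and Schrijver [GLS88, Theorems 6.4.1 and 6.4.9]. They concern a rational polyhedron, not necessarily full-dimensional, with a known bound on the bit size of its defining inequalities. For a polytope, a bound on the bit size of its vertices also suffices.

* Given a strong separation oracle, one can find a point of the polyhedron or assert that it is empty in oracle-polynomial time.
* Strong separation and strong linear optimization reduce to each other in oracle-polynomial time.

*Proof of Theorem 1(b).* Suppose that a game $g$ solves the instance. Consider the linear program that maximizes $\delta\in[0,1]$ subject to $w\ge0$, $w(N)=1$, and
$$w(S)\ge\rho\ \text{ if } g(S)=1,\qquad w(S)\le\rho-\delta\ \text{ if } g(S)=0.$$
Its optimum is positive. An optimal vertex gives a solution $w^*$ of polynomial bit size. Let $K=\{w^*\}$, or let $K=\emptyset$ if there is no solution.

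Run the nonemptiness algorithm on $K$, answering a query $w'$ as follows.

1. If $w'$ is outside the simplex, return a violated constraint.
2. Otherwise compute $c'=\varphi([w';\rho])$. If $c'=c$, stop and output $w'$.
3. If $c'\ne c$, return the vector $c'-c$.

The answer in step 3 separates $w'$ from $K$. Indeed, if $w^*$ exists, the two games differ on some $S$ with $\mu_{|S|}>0$. In the game where $S$ loses, its weight is strictly below $\rho$. Lemma 3 then gives $(w'-w^*)\cdot(c'-c)>0$.

So polynomially many queries suffice to find a solution or to learn that none exists. By (1), each $c'$ can be computed with a $\#\mathsf P$ oracle. It can also be computed by listing the at most $2(n+1)^{\kappa(n)}$ coalitions with $\mu_{|S|}>0$. ∎

*Proof of (U) in Theorem 2(d).* For $w\in\mathbb Q^{n+1}$ let $g_w(S)=\mathbf 1[w\cdot(1,\mathbf 1_S)\ge0]$. As in Lemma 3,
$$(w'-w)\cdot(\chi(g_{w'})-\chi(g_w))>0\quad\text{whenever } g_{w'}\neq g_w.$$
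Every threshold function has weights of polynomial bit size. They are obtained by solving the system that requires $w\cdot(1,\mathbf 1_S)\ge0$ on its ones and $w\cdot(1,\mathbf 1_S)\le-1$ on its zeros. The preceding algorithm therefore applies. It also applies under the additional constraints $w_1,\dots,w_n\ge0$. ∎

The *dual* of a game $g$ is $g^*(S)=1-g(N\setminus S)$. For symmetric $p$ we have $\varphi(g^*)=\varphi(g)$. Lowering a quota slightly leaves the game unchanged and ensures that no coalition has weight exactly equal to the quota. After this is done, $[w;\rho]^*=[w;1-\rho]$.

*Proof of (U) in Theorem 2(b).* For the Banzhaf value, $\varphi(F)=c$ holds exactly when $\chi(F)$ lies on the line
$$\mathcal L=\Big\{\big(h,\tfrac12(h\mathbf 1_N+2^{n-1}c)\big):h\in\mathbb R\Big\}.$$
The vertices of $Z$ have integer entries in $[0,2^n]$. The linear functional $w$ is maximized over $Z$ at $\chi(g_w)$. So with a $\#\mathsf P$ oracle we can optimize over $Z$, hence separate over $Z\cap\mathcal L$, and hence maximize $h$ over $Z\cap\mathcal L$. If this set is empty, there is no solution.

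Suppose that a solution $g=[w;\rho]$ exists. By duality we may assume $\rho<1/2$. Let $h_g=\sum_Sg(S)$. For any $F:2^N\to[0,1]$ with $\varphi(F)=c$ and $h=\sum_SF(S)$, we have
$$0\le\sum_S(g(S)-F(S))(w(S)-\rho)=(h_g-h)(\tfrac12-\rho).$$
Thus the maximizing point is $\chi(g)$.

Run the Chow algorithm on the maximizing point, with nonnegative weights. If it returns a nonconstant function, normalize its weights and output it. Otherwise there is no solution. ∎

## 3. Hiding a computation in a labelled graph

Fix a deterministic polynomial-time machine with a $\#\mathsf P$ oracle, which outputs a string and then accepts or rejects. Fix an input $\omega$. We call an object **explicit** if it is computable from $\omega$ in polynomial time *without* the oracle.

### 3.1 A normal form

**Lemma 4.** There are explicit, polynomially bounded integers $L\ge2$ and $h$, and explicit integer affine forms $\sigma_{i,e}$ in $0/1$ variables ($1\le i\le L$, $e\in\{1,2\}$), with the following property. There are integers $a_0=0,a_1,\dots,a_L$ in $[0,2^{hL})$ such that:

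1. $\#\{x:a_{i-1}+\sigma_{i,e}(x)=0\}=a_i^e$ for all $i$ and $e$;
2. $a_L=0$ if the machine accepts, and $a_L=1$ if it rejects;
3. the machine's output is computable in polynomial time from $\omega$ and $a_{L-1}$.

*Proof.* We may assume that the machine is clocked and makes exactly $L-1\ge1$ queries, each with answer below $2^h$. For $i<L$, let $a_i$ be the integer whose base-$2^h$ digits are the first $i$ answers.

For $i<L$, let $G_i(a)$ be $2^ha$ plus the answer to the $i$-th query that the machine makes when its earlier answers are read from $a$. Let $G_L(a)$ be the rejection bit when all answers are read from $a$, and put $a_L=G_L(a_{L-1})$. Then $a_i=G_i(a_{i-1})$ for all $i$.

The class $\#\mathsf P$ contains the nonnegative integer functions computable in polynomial time, and is closed under sums and products. Hence for each $i,e$ there is an explicit NAND circuit $C$ such that
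$$G_i(a)^e=\#\{\zeta:C(a,\zeta)=1\}\qquad(0\le a<2^{hL}).$$

We now use the standard encoding as a subset-sum instance. Let $x$ consist of the $hL$ bits of an integer $a'$, the bits of $\zeta$, and a value bit $g$ and a slack bit $s$ for each gate. For a gate with inputs $\alpha,\beta$, impose
$$\alpha+\beta+2g-2-s=0.$$
This forces $g=\mathrm{NAND}(\alpha,\beta)$ and determines $s$. Also impose $g_{\rm out}-1=0$.

Call the left sides $E_1,E_2,\dots$, so that $|E_j|\le3$, and put
$$\sigma_{i,e}(x)=-a'+2^{hL}\sum_j4^{j-1}E_j(x).$$
Reducing modulo $2^{hL}$, and then repeatedly modulo $4$, shows that $a+\sigma_{i,e}(x)=0$ exactly when $a'=a$ and every $E_j$ vanishes. ∎

The integers $a_1,\dots,a_L$ are not explicit in general.

### 3.2 A smoothing lemma

Let $M$ be a power of two. Let $\tau$ be an integer affine form on $\{0,1\}^r$ with $|\tau(x)|<M$ for all $x$. Choose $x\in\{0,1\}^r$ and $u,u'\in\{0,\dots,M-1\}$ independently and uniformly. Let $y$ list all the bits of $x,u,u'$, written as signs ($1\mapsto+1$, $0\mapsto-1$). Put
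$$\lambda(y)=\tau(x)+u-u'-\tfrac12,\qquad \Gamma(y)=\sum_{\delta\in\{-1,0,1\}}\mathbf 1[\lambda(y)+\delta M>0].$$
Finally, let $(\psi_{-1},\psi_0,\psi_1,\psi_2)=(1,-3,3,-1)$.

**Lemma 5.**

(i) $\mathbb E\,\Gamma=\frac32+\frac1M\mathbb E\lambda$, and $\mathbb E[y\Gamma]=\frac1M\mathbb E[y\lambda]$.

(ii) $\Pr[|\lambda|>M]=\mathbb E[\tau(\tau-1)]/(2M^2)$.

(iii) $\sum_{j=-1}^2\psi_j\Pr[\lambda+j>0]=2\Pr[\tau=0]/M^2$.

*Proof.* We first regard $\tau$ as a fixed integer with $|\tau|<M$, and then average over $x$.

(i) For $\tau=0$ we have $\Gamma=1+\mathbf 1[u>u']$, whose mean is $\frac32-\frac1{2M}$. Its correlation with the sign of the $2^j$-bit of $u$ is the probability that this is the highest bit where $u,u'$ differ and that $u>u'$. This probability is $2^j/(2M)$. For the same bit of $u'$, the correlation is $-2^j/(2M)$. These values agree with (i).

Replacing $\tau$ by $\tau+1$ raises $\Gamma$ by one exactly on the pairs with $\tau+u-u'\equiv0\pmod M$, because $|\tau+u-u'|<2M$. There are $M$ such pairs. Each value of $u$, and each value of $u'$, occurs in exactly one of them. So the mean rises by $1/M$, and the correlations with the signs of $u$ and $u'$ do not change.

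Thus $\mathbb E[\Gamma\mid x]=\frac32+(\tau(x)-\frac12)/M$. This gives the formula for the mean and for the signs of $x$.

(ii) For $\tau\ge1$ the event is $u-u'\ge M+1-\tau$. It contains $1+\dots+(\tau-1)$ pairs. For $\tau\le0$ the event is $u-u'\le-M-\tau$. It contains $1+\dots+|\tau|$ pairs. Both counts equal $\tau(\tau-1)/2$.

(iii) Let $\Delta(k)=\Pr[u-u'=k]=\max(M-|k|,0)/M^2$. Then
$$\Pr[\lambda+j+1>0]-\Pr[\lambda+j>0]=\Delta(\tau+j).$$
So the left side of (iii) is $2\Delta(\tau)-\Delta(\tau-1)-\Delta(\tau+1)$. This is $2/M^2$ for $\tau=0$, and $0$ for $0<|\tau|<M$. ∎

### 3.3 Systems

A *system* is a finite simple graph in which each vertex $v$ has a *dimension* $k_v\ge0$ and a *mass* $m_v>0$. It is *uniform* if $m_v=2^{k_v}$ for all $v$. A *point* consists of an edge $vv'$ together with sign vectors $y_v\in\{\pm1\}^{k_v}$ and $y_{v'}\in\{\pm1\}^{k_{v'}}$.

A *labelling* gives each vertex a rational affine function $\ell_v$ of $y_v$. It defines a function on points,
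$$F_\ell=H\big(\ell_v(y_v)+\ell_{v'}(y_{v'})\big),\qquad H(z)=\begin{cases}1&z>0,\\ 1/3&z=0,\\0&z<0.\end{cases}$$
A point with value $1/3$ is a *tie*. The *load* and the *moment* at $v$ are
$$d_v=\sum_{v'\sim v}m_{v'}\,\mathbb E_{vv'}[F_\ell],\qquad b_v=\sum_{v'\sim v}m_{v'}\,\mathbb E_{vv'}[y_vF_\ell],$$
where $\mathbb E_{vv'}$ averages over the points of the edge $vv'$.

**Proposition 6.** There are an explicit uniform system and a labelling, not necessarily explicit, with the following properties.

1. All loads and moments are explicit.
2. There are no ties if the machine accepts. If it rejects, the number of ties is a positive multiple of three.
3. The integer $a_{L-1}$ is computable in polynomial time from $\omega$ and oracle access to $F_\ell$.

*Proof.* We first build a system whose masses are dyadic rationals, and make it uniform at the end.

Fix an explicit power of two $M$ such that $|a+\sigma_{i,e}(x)+j|<M$ for all $i,e,x$, all $0\le a<2^{hL}$, and all $-1\le j\le2$.

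**Layers.** The vertices form layers $V_L,V_{L-1},\dots,V_0$, built in this order. Every edge lies within a layer or joins consecutive layers. Let $\mathcal E_i$ consist of the edges within $V_i$ and the edges between $V_i$ and $V_{i+1}$.

Each vertex of $V_i$ gets a *raw label*, which may depend on $a_i$. On an edge between $V_i$ and $V_{i+1}$, the raw label of the endpoint in $V_i$ will take values in $\mathbb Z+\frac12$.

The actual labels on $V_i$ are the raw labels multiplied by $\eta^i$, for a sufficiently small rational $\eta>0$. Within a layer, $F_\ell$ is then determined by the raw labels. Between $V_i$ and $V_{i+1}$, it is determined by the raw label of the endpoint in $V_i$ alone. In particular, $\mathcal E_i$ contributes nothing to the moments on $V_{i+1}$.

We maintain the following invariant.

> The contribution of $\mathcal E_i$ to the moments on $V_i$ is explicit. Its contribution to the load vector on $V_i$ is an explicit vector plus at most three *defect terms*
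> $$\gamma\,a_i^e\,(\mathbf 1_I-\mathbf 1_J).\tag{2}$$
> In each term, $\gamma\ne0$ is dyadic, $e\in\{1,2\}$, and $I,J\subseteq V_i$ are disjoint sets with equal total mass $m(I)=m(J)$. The data $\gamma,e,I,J$ are explicit.

**The layer $V_L$.** Take a star with centre $o$ of mass $3$ and leaves $o_1,o_2,o_3$ of mass $1$. All dimensions are zero. The raw labels of $(o,o_1,o_2,o_3)$ are $(1-a_L)\cdot(0,1,-1,-1)$.

For both values of $a_L$, the star contributes load $1$ at $o$. At the leaves it contributes $(3,0,0)$ if $a_L=0$, and $(1,1,1)$ if $a_L=1$. This equals
$$(3,0,0)+a_L(\mathbf 1_{o_2}-\mathbf 1_{o_1})+a_L(\mathbf 1_{o_3}-\mathbf 1_{o_1}),$$
so the invariant holds.

**The layer $V_i$ for $i<L$.** Let $W=1+\max m(I)$, where the maximum is over the defect terms of $V_{i+1}$. Create two vertices $U^+,U^-$ of dimension zero and mass $W$, with raw labels $+M$ and $-M$.

For each defect term $(\gamma,e,I,J)$ of $V_{i+1}$, let $\sigma=\sigma_{i+1,e}$, and let $r$ be its number of variables. For each $j\in\{-1,0,1,2\}$ put
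$$\nu=-\gamma\,\psi_j\,M^2\,2^{r-1},\qquad \tau(x)=a_i+\sigma(x)+j,\qquad \lambda=\tau(x)+u-u'-\tfrac12 .$$
For each such term and each $j$, create a *cell* consisting of three vertices:

| Vertex | Dimension | Mass | Raw label |
|---|---|---|---|
| $A$ | $r+2\log_2M$ | $\lvert\nu\rvert$ | $\lambda$ |
| $B$ | $r+2\log_2M$ | $\lvert\nu\rvert$ | $-\lambda$ |
| $D$ | $0$ | $W-m(I)$ | $0$ |

Join both $A$ and $B$ to $U^+$, $U^-$ and $D$. If $\nu>0$, join $A$ to all of $I$ and $B$ to all of $J$. If $\nu<0$, join $A$ to all of $J$ and $B$ to all of $I$. None of these edges has a tie, since $\lambda\in\mathbb Z+\frac12$.

**The defects of $V_{i+1}$ cancel.** Consider a cell, and let $\pi=\Pr[\lambda>0]$. A neighbour of $A$ in $V_{i+1}$ receives load $|\nu|\pi$. A neighbour of $B$ in $V_{i+1}$ receives load $|\nu|(1-\pi)$. For either sign of $\nu$, the cell therefore contributes an explicit vector plus $\nu\pi(\mathbf 1_I-\mathbf 1_J)$.

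Sum over the four cells of one defect term. Lemma 5(iii), applied to the form $a_i+\sigma$, and Lemma 4 give
$$\sum\nu\pi=-\gamma\,2^r\Pr_x[a_i+\sigma(x)=0]=-\gamma\,a_{i+1}^e .$$
This cancels the defect term. Only $\mathcal E_i$ and $\mathcal E_{i+1}$ meet $V_{i+1}$, so all loads and moments on $V_{i+1}$ are explicit.

**The invariant holds on $V_i$.** For each $\delta\in\{-1,0,1\}$, the vertex $A$ has neighbours of total mass $W$ that act as the constant label $\delta M$. The same is true of $B$. Hence Lemma 5(i) shows that $\mathcal E_i$ contributes the following:
$$\begin{aligned}
\text{load at }A&:\quad W\,\mathbb E\Gamma=\text{explicit}+(W/M)\,a_i,\\
\text{load at }B&:\quad W(3-\mathbb E\Gamma)=\text{explicit}-(W/M)\,a_i,\\
\text{moments at }A,B&:\quad \pm(W/M)\,\mathbb E[y\lambda].
\end{aligned}$$
The moments are explicit, because $a_i$ affects only the constant term of $\lambda$. The load at $D$ is $|\nu|\pi+|\nu|(1-\pi)=|\nu|$.

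A cell contributes $|\nu|\Pr[|\lambda|>M]$ to the load at $U^-$. It contributes $2|\nu|$ minus this amount to the load at $U^+$. By Lemma 5(ii), the total load at $U^-$ is $\gamma_0+\gamma_1a_i+\gamma_2a_i^2$, where
$$\gamma_2=\sum_{\rm cells}\frac{|\nu|}{2M^2},\qquad
\gamma_1=\sum_{\rm cells}\frac{|\nu|\,(2\mathbb E\sigma+2j-1)}{2M^2},\qquad
\gamma_0=\sum_{\rm cells}\frac{|\nu|\,\mathbb E[(\sigma+j)(\sigma+j-1)]}{2M^2}.$$
These numbers are explicit, since they involve only first and second moments of affine forms.

Let $\mathcal A$ and $\mathcal B$ be the sets of all $A$-vertices and all $B$-vertices of the layer. They have equal mass. The defect terms of $V_i$ are the nonzero terms among
$$\frac WM\,a_i(\mathbf 1_{\mathcal A}-\mathbf 1_{\mathcal B}),\qquad \gamma_1a_i(\mathbf 1_{U^-}-\mathbf 1_{U^+}),\qquad \gamma_2a_i^2(\mathbf 1_{U^-}-\mathbf 1_{U^+}),$$
where "nonzero" refers to the explicit coefficient. This proves the invariant. On $V_0$ the defects vanish, because $a_0=0$. So all loads and moments are explicit, provided that the construction has polynomial size.

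**Size.** Each layer has at most twelve cells. Suppose that the masses and defect coefficients of $V_{i+1}$ lie in $2^{-q}\mathbb Z\cap[-2^q,2^q]$. The formulas above show that those of $V_i$ satisfy the same condition with $q+O(r_{\max}+\log M)$ in place of $q$. Here $r_{\max}$ is the largest number of variables of a form in Lemma 4. Bit lengths thus grow additively from layer to layer, and remain polynomial.

**Decoding.** Take a cell of $V_{L-1}$, and consider the points of its edge $AD$ with $x=0$. On these points $F_\ell=\mathbf 1[\tau(0)+u-u'\ge1]$. Since $|\tau(0)|<M$, binary search on $u-u'$ finds $\tau(0)$. We then obtain $a_{L-1}=\tau(0)-\sigma(0)-j$.

**Making the system uniform.** Multiply all masses by a common power of two, so that each $m_v$ is an integer multiple of $2^{k_v}$. This multiplies the loads and moments by the same factor.

Replace $v$ by one copy for each power $2^k$ in the binary expansion of $m_v$. This copy has mass $2^k$ and dimension $k\ge k_v$. It has the label of $v$, which ignores the additional signs. Join two copies exactly when their originals were adjacent.

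Each copy has the load of its original. It also has the moment of its original, padded with zeros. The size is still polynomial, and decoding works with any copies of $A$ and $D$.

Ties occur only when $a_L=1$. They are then exactly the points arising from the three edges of the star. These three edges give equally many points, which proves property 2. ∎

## 4. From the system to a voting game

### 4.1 Embedding the points in the cube

Take a uniform system with a labelling whose loads and moments are explicit. Introduce the following *primary* $0/1$ variables:

* $z_v$ for each vertex $v$;
* $s_{vv'}$ for each non-adjacent pair of distinct vertices;
* $y^+_{vk}$ and $y^-_{vk}$ for each $v$ and each $1\le k\le k_v$.

Consider the *structural equations*
$$\sum_vz_v-2=0,\qquad z_v+z_{v'}+s_{vv'}-1=0,\qquad y^+_{vk}+y^-_{vk}-z_v=0.\tag{3}$$
Their $0/1$ solutions correspond bijectively to the points. The variables $z_v$ select an edge, and the differences $y^+_{vk}-y^-_{vk}$ give the signs at its ends.

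Let $R$ be the number of primary variables. Let $n$ and $t$ be explicit, polynomially bounded integers with $\min(t,n-t)\ge R+1$.

Give each primary variable $\alpha$ a partner $\bar\alpha$, with the equation $\alpha+\bar\alpha-1=0$. Add $t-1-R$ padding variables $\beta$, each with the equation $\beta-1=0$. Add $n-t-1-R$ further padding variables, each with the equation $\beta=0$.

There are now $n-2$ variables. Let $X\subseteq\{0,1\}^{n-2}$ be the set of solutions of all these equations. We identify $X$ with the set of points. Every vector in $X$ has exactly $t-1$ ones.

The *slice sums* of a function $F$ on a cube are the numbers $\sum_{|\xi|=s}F(\xi)$ and $\sum_{|\xi|=s}F(\xi)\xi_i$, for all $s$ and $i$.

**Lemma 7.** There is a rational affine function $\Lambda$ on $\{0,1\}^{n-2}$, with positive linear coefficients and no zeros outside $X$, such that $F_0=H\circ\Lambda$ equals $F_\ell$ on $X$ and has explicit slice sums.

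*Proof.* Order the primary variables as follows: first all $z_v$, then all $s_{vv'}$, then the pairs $y^+_{vk},y^-_{vk}$. Put each partner immediately after its primary variable, and put the padding variables last.

List the partner equations and the padding equations in the corresponding order. Insert each structural equation immediately after the partner equation of its last variable. Let $E_1,\dots,E_Q$ be the left sides in the resulting order.

Write $\ell_v(y)=\ell_{v0}+\sum_k\ell_{vk}y_k$. For a large integer $K$, set
$$\Lambda=\sum_{j=1}^QK^{Q+1-j}E_j+\sum_v\Big(\ell_{v0}z_v+\sum_k\ell_{vk}(y^+_{vk}-y^-_{vk})\Big).$$
On $X$ we have $H\circ\Lambda=F_\ell$. Outside $X$, the sign of $\Lambda$ is the sign of the first nonzero $E_j$. Each variable has coefficient $+1$ in the first equation that contains it, so all linear coefficients of $\Lambda$ are positive.

We compute the contributions to the slice sums from outside $X$ and from $X$ separately.

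*Outside $X$.* Here $F_0$ does not depend on the labelling. An explicit branching program reads the variables once, in order, and either finds the sign of the first nonzero $E_j$ or reports that all of them vanish. It needs to store only:

* that sign, if it has already been found;
* the last four bits read;
* the set of vertices seen with $z_v=1$, or an overflow symbol if there are more than two.

The program has polynomial width. Dynamic programming counts the inputs with a positive sign according to their number of ones, with or without the condition $\xi_i=1$.

*On $X$.* Only the slice $t-1$ is involved. Since the system is uniform,
$$\sum_XF_0\,z_v=m_vd_v,\qquad \sum_XF_0\,(y^+_{vk}-y^-_{vk})=m_v\,(b_v)_k .$$
These numbers are explicit. On $X$, the equations express the constant $1$ and every variable as explicit linear combinations of the $z_v$ and the differences $y^+_{vk}-y^-_{vk}$. So the contribution of $X$ is explicit as well. ∎

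### 4.2 Setting the quota

Let $p$ be wide, and apply Section 4.1 to the system of Proposition 6. Choose an explicit, polynomially bounded $n$ with $\kappa(n)\ge R+1$. Choose $t\in\{\kappa(n),\,n-\kappa(n)\}$ so as to maximize $\mu_t$. Then
$$\mu_t>0\qquad\text{and}\qquad\mu_t\ge\mu_{n-t}.\tag{4}$$

Add two players, numbered 1 and 2. Write coalitions as $(x_1,x_2,\xi)$ with $\xi\in\{0,1\}^{n-2}$. For rational $\rho\in(0,1)$ define
$$F(1,1,\xi)=1,\qquad F(0,0,\xi)=0,\qquad F(1,0,\xi)=F_0(\xi),$$
$$F(0,1,\xi)=\begin{cases}0&\rho>1/2,\\ 1-F_0(\mathbf 1-\xi)&\rho=1/2,\\ 1&\rho<1/2.\end{cases}$$
The slice sums of $F$ are explicit by Lemma 7. By (1), **the target $c=\varphi(F)$ is explicit.**

Let $X^+=\{(1,0,\xi):\xi\in X\}$. Every coalition in $X^+$ has size $t$.

**Lemma 8.** The function $F$ is compatible with $(w,\rho)$ for some positive rational $w$ with $w(N)=1$. The coalitions with $w(S)=\rho$ are exactly the ties in $X^+$, together with their complements when $\rho=1/2$.

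*Proof.* Write $\Lambda(\xi)=\theta\cdot\xi-q$, and let $\Omega=\sum_i\theta_i$. Give the players the weights $(\alpha,\beta,\theta)$, where $\beta$ is a large integer and
$$\alpha=\frac{\rho(\beta+\Omega)-q}{1-\rho}.$$
Then $\alpha+q$ is $\rho$ times the total weight. The weight of a coalition, minus $\alpha+q$, equals
$$\Lambda(\xi)+\alpha(x_1-1)+\beta x_2 .$$

As $\beta\to\infty$, also $\alpha\to\infty$. This settles the cases $(x_1,x_2)=(1,1)$, $(0,0)$ and $(1,0)$.

For $(x_1,x_2)=(0,1)$ the expression is $\Lambda(\xi)+\beta-\alpha$. It tends to $-\infty$ if $\rho>1/2$, and to $+\infty$ if $\rho<1/2$. If $\rho=1/2$, then $\alpha-\beta=\Omega-2q$, and the expression equals $-\Lambda(\mathbf 1-\xi)$.

Normalizing the weights completes the proof. ∎

The next lemma controls every solution, whatever the form of its weights.

**Lemma 9.** Suppose that $g=[w';\rho]$ satisfies $\varphi(g)=c$. Then $F_\ell$ has no ties, and $g=F$ on $X^+$.

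*Proof.* Take $w$ from Lemma 8, and let $T=\{S:w(S)=w'(S)=\rho\}$. By Lemma 3,
$$g(S)=F(S)\quad\text{whenever }\mu_{|S|}>0\text{ and }S\notin T.\tag{5}$$
Subtracting the second coordinate of (1) from the first, and using (5), we get
$$0=\sum_{S\in T}\mu_{|S|}\,(g(S)-F(S))\,\big(\mathbf 1[1\in S]-\mathbf 1[2\in S]\big).\tag{6}$$
On $T$ we have $g=1$. On $T\cap X^+$ we have $F=1/3$.

If $\rho\ne1/2$, then $T\subseteq X^+$. The right side of (6) is then $\frac23\mu_t|T|$.

If $\rho=1/2$, then $T$ is closed under complementation. It consists of $T\cap X^+$ and the complements of these coalitions, on which $F=2/3$. The right side of (6) is then $\frac13(2\mu_t-\mu_{n-t})\,|T\cap X^+|$.

In both cases (4) forces $T=\emptyset$. Now (5) gives $g=F$ on $X^+$. Since $g$ is Boolean, there are no ties. ∎

## 5. Proofs of hardness

For each problem we give an explicit instance with three properties:

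* if the machine accepts, the instance is solvable;
* if the instance is solvable, the machine accepts;
* any solution allows $F_\ell$ to be evaluated in polynomial time.

Applying this to a machine that decides a language in $\mathsf P^{\#\mathsf P}$ gives (H1). For (H2), apply it to a machine that computes $f$ and always accepts. By Proposition 6(3) and Lemma 4(3), any solution then yields $f(\omega)$ in polynomial time. The required upper bounds were proved in Section 2.

*Proof of Theorem 1(a).* Use the target $c$ of Section 4.2. If the machine accepts, there are no ties, so $F=[w;\rho]$ by Lemma 8. The other two properties follow from Lemma 9. ∎

*Proof of Theorem 2(a) and (b).* The function $F$, and hence the target $c$, is the same for every $\rho\in(1/2,1)$. Use this target. It is solvable when the machine accepts.

Let $g=[w';\rho']$ be any solution. If $\rho'>1/2$, lower the quota slightly so that it is a rational in $(1/2,1)$, and apply Lemma 9.

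If $\rho'\le1/2$ and $p$ is symmetric, then $g^*$ is also a solution, and it has a representation with a rational quota in $(1/2,1)$. Apply Lemma 9 to $g^*$, which can be evaluated from $g$. ∎

*Proof of Theorem 2(c).* Add an isolated edge to the uniform system. Its ends have dimension $0$ and mass $1$, so it has a single point. Label its ends $(1,0)$ or $(-1,0)$. Proposition 6 remains true for either choice.

Carry out Section 4 for the Banzhaf value, with $\rho>1/2$. The sum $\Theta=\sum_\xi F_0(\xi)$ is explicit. It is an integer, because the number of ties is divisible by three. The two choices of labels give values of $\Theta$ that differ by one. Make the choice for which $\Theta$ is odd.

From the definition of $F$,
$$2^{n-1}c_1=2^{n-2}+\Theta,\qquad 2^{n-1}c_2=2^{n-2}-\Theta .$$
These integers are odd and their sum is a power of two, so they are coprime. Also $c_1>1/2$, and $c\ge0$ because $F$ is monotone. Use the target $c/\sum_ic_i$. It is solvable when the machine accepts.

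A solution $g$ satisfies $\varphi(g)=\lambda c$ for some $\lambda>0$. The vector $2^{n-1}\varphi(g)$ is integral, so coprimality shows that $\lambda$ is an integer. Since $\lambda c_1=\varphi_1(g)\le1$, we get $\lambda=1$. Thus $\varphi(g)=c$, and the proof of part (a) applies. ∎

*Proof of Theorem 2(d).* Apply Lemma 7 with $t=R+1$ and $n=2R+2$. Use the explicit target $\chi(F_0)$. If the machine accepts, then $F_0$ is a threshold function.

Conversely, let $g$ be a threshold function with $\chi(g)=\chi(F_0)$. Write $g=\mathbf 1[\Lambda'>0]$, where $\Lambda'$ is affine and has no zeros on the cube. Chow's argument gives
$$0=\sum_\xi\big(g(\xi)-F_0(\xi)\big)\Lambda'(\xi)=\sum_\xi|g(\xi)-F_0(\xi)|\,|\Lambda'(\xi)| .$$
Hence $g=F_0$. So there are no ties, and $g$ evaluates $F_\ell$ on $X$. ∎

## 6. What remains open

With a free quota, the decision problems for the Shapley value and the normalized Banzhaf index are $\mathsf P^{\#\mathsf P}$-hard and lie in $\mathsf{NP}^{\#\mathsf P}$. We have not closed this gap. For non-symmetric semivalues we cover prescribed quotas and quotas chosen freely above one half, but not an unrestricted quota. Our targets use exponential precision, so the results do not exclude approximation to additive error $\epsilon$ in time $\mathrm{poly}(n,1/\epsilon)$.
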